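\documentclass[12pt]{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inn}[1]{\langle#1\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator*{\osc}{osc}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Variation on lines via the Cauchy formula]{Variation of reduced quasiconformal mappings via the Cauchy formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kovalev and Onninen proved that reduced quasiconformal mappings have finite variation on lines with respect to the gauge $t/(\log(e+1/t))^q$, $q>1$. We give a short proof based on the Cauchy--Green formula and Jensen's inequality. The proof is local, makes no use of injectivity, and applies to every gauge that satisfies a Dini condition. We also simplify their example of unbounded variation.
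\end{abstract}

\maketitle

\section{Introduction}

A quasiconformal mapping of the plane is absolutely continuous on almost every horizontal line, yet it can send a given line to a curve of Hausdorff dimension close to~$2$. The irregularity of a mapping along a given line can be measured by its generalized variation.

\begin{definition}
A \emph{gauge} is a convex increasing function $\phi\colon[0,\infty)\to[0,\infty)$ with $\phi(0)=0$. A mapping $f$ has \emph{finite $\phi$-variation} on a line segment $I$ if
\[
\sup\sum_{j=1}^N\phi(\abs{f(a_j)-f(a_{j-1})})<\infty,
\]
where $a_0,\dots,a_N$ ranges over all finite sequences of points listed in their order along $I$. If this holds for each compact segment in its domain, $f$ has \emph{finite $\phi$-variation on lines}.
\end{definition}

Kovalev and Onninen~\cite{KO} studied this notion for the following class of mappings, which comes from the theory of planar elliptic equations~\cite[Chapter~6]{AIM}.

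\begin{definition}
A homeomorphism $f\in W^{1,2}_{\loc}(\C;\C)$ is \emph{reduced quasiconformal} if for some $k\in(0,1)$
\begin{equation}\label{red}
\abs{f_{\bar z}}\le k\re f_z\qquad\text{a.e.}
\end{equation}
\end{definition}

They showed that such a mapping can fail to have bounded variation on a line, but only by a logarithmic margin. The first of these statements is~\cite[Theorem~1.5]{KO}, to which we add the normalization $\re f_z=1$.

\begin{theorem}\label{example}
Given $k\in(0,1)$, there is a reduced quasiconformal mapping $f\colon\C\to\C$ with $\re f_z=1$ and $\abs{f_{\bar z}}\le k$ a.e., such that $\re f(x)=x$ for $x\in\R$ and $f$ has infinite variation on every nondegenerate interval of $\R$.
\end{theorem}

The second statement, \cite[Theorem~1.7]{KO}, is our main subject. It asserts that reduced quasiconformal mappings have finite $\phi_q$-variation on lines for all $q>1$, where
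\begin{equation}\label{phiq}
\phi_q(t)=\frac{t}{(\log(e+1/t))^q},\qquad \phi_q(0)=0.
\end{equation}
We prove it in a somewhat stronger form.

\begin{theorem}\label{main}
Let $\Omega\subset\C$ be a domain, and let $f\in W^{1,2}_{\loc}(\Omega;\C)$ be a continuous mapping that satisfies~\eqref{red} with $k\in(0,1)$. Then $f$ has finite $\phi$-variation on lines for every gauge $\phi$ such that
\begin{equation}\label{dini}
\int_0^1\frac{\phi(t)}{t^2}\,dt<\infty.
\end{equation}
In particular, this holds for $\phi=\phi_q$ with $q>1$, and for $\phi(t)=t^p$ with $p>1$.
\end{theorem}

The proof in~\cite{KO} has three stages. First, an injectivity theorem from~\cite{IKO} shows that the mappings $f(z)+i\lambda z$, $\lambda\in\R$, are homeomorphisms, and their uniform quasisymmetry gives an inequality for triples of points. Second, repeated halving of a partition bounds the sum of $N$ increments of $f$ by $C\log(N+1)$. Third, the increments are rearranged by size and summed by parts. The version in~\cite[\S3 and \S6]{KO2}, which is phrased in terms of a generalized Zygmund class, has the same three stages. We know of no other proof.

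None of these stages appears below. By~\eqref{red}, $\abs{f_{\bar z}}$ is dominated by $\partial_x\re f$, so its integrals over horizontal segments are locally uniformly bounded. The Cauchy--Green formula and Jensen's inequality convert this bound into the integral~\eqref{dini}. The only fact about quasiregular mappings that we need is the classical higher integrability of their derivatives. The general idea of reading regularity on a line from the size of $f_{\bar z}$ near that line is familiar from Dyn'kin's work on pseudoanalytic extension~\cite{Dy}.

The proof of Theorem~\ref{main} occupies section~\ref{secvar}. The other two proofs are supplements to it. In section~\ref{secex} we obtain Theorem~\ref{example} from a Weierstrass series. In section~\ref{sechigh} we carry the proof of Theorem~\ref{main} over to $\R^n$ and recover the four-dimensional theorem of~\cite{KO}.

The range of exponents in Theorem~\ref{main} cannot be extended to any $q<1$, by~\cite[Theorem~1.5]{KO2}. Our argument does not settle the case left open there.

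\begin{question}[\cite{KO,KO2}]
Must a reduced quasiconformal mapping have finite $\phi_1$-variation on lines?
\end{question}

\section{Preliminaries}

We write $z=x+iy$, and $s'=s/(s-1)$ for the conjugate exponent of $s$. Three standard facts will be used.

\emph{Higher integrability} (Bojarski~\cite{Bo}; see also~\cite{AIM}). If $f\in W^{1,2}_{\loc}(\Omega;\C)$ satisfies $\abs{f_{\bar z}}\le k\abs{f_z}$ a.e.\ with $k<1$, then $f\in W^{1,s}_{\loc}(\Omega;\C)$ for some $s>2$.

\emph{The Cauchy--Green formula} (see~\cite[Chapter~4]{AIM}). If $F\in W^{1,s}(\C;\C)$, $s>2$, is continuous and has compact support, then
\begin{equation}\label{cauchy}
F(a)=-\frac1\pi\int_\C\frac{F_{\bar z}(z)}{z-a}\,dx\,dy\qquad\text{for every }a\in\C.
\end{equation}

\emph{Jensen's inequality.} If $\phi$ is a gauge, $\nu$ is a measure of total mass at most~$1$, and $g\ge0$ is $\nu$-integrable, then $\phi(\int g\,d\nu)\le\int\phi(g)\,d\nu$. Mass less than~$1$ is allowed because $\phi(0)=0$.

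We also record that $\phi_q$ is a gauge for $q>0$. Indeed, $\phi_q(t)=tG(1/t)$, where $G(\tau)=(\log(e+\tau))^{-q}$ is decreasing and convex. Hence $\phi_q$ is increasing and $\phi_q''(t)=t^{-3}G''(1/t)\ge0$. It satisfies~\eqref{dini} exactly when $q>1$.

\section{Finite variation on lines: Proof of Theorem~\ref{main}}\label{secvar}

Theorem~\ref{main} follows from a statement about Sobolev functions that involves no distortion inequality.

\begin{theorem}\label{sobolev}
Let $F\in W^{1,s}(\C;\C)$, $s>2$, be continuous and compactly supported. Suppose that for some constant $M$
\begin{equation}\label{slice}
\int_\R\abs{F_{\bar z}(x+iy)}\,dx\le M\qquad\text{for a.e. }y\in\R.
\end{equation}
If a gauge $\phi$ satisfies~\eqref{dini}, then $F$ has finite $\phi$-variation on every compact interval $I\subset\R$.
\end{theorem}

We begin with the reduction to this statement.

\begin{proof}[Proof of Theorem~\ref{main}]
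Let $I\subset\Omega$ be a compact segment. Replacing $f(z)$ by $e^{-i\theta}f(z_0+e^{i\theta}z)$ preserves~\eqref{red}, so we may assume $I\subset\R$. Choose a closed rectangle $R\subset\Omega$, with sides parallel to the axes, that contains $I$ in its interior. By~\eqref{red}, the function $u=\re f$ satisfies
\[
u_x=\re(f_z+f_{\bar z})\ge(1-k)\re f_z\ge(1-k)\abs{f_{\bar z}}\qquad\text{a.e.}
\]
Since $u$ is absolutely continuous on almost every horizontal section of $R$, the integral of $\abs{f_{\bar z}}$ over almost every such section is at most $(1-k)^{-1}\osc_R u$.

Let $F=\chi f$, where $\chi$ is smooth, supported in $R$, and equal to $1$ on $I$. Then $F_{\bar z}=\chi f_{\bar z}+\chi_{\bar z}f$ satisfies~\eqref{slice}, and $F\in W^{1,s}(\C;\C)$ for some $s>2$ by higher integrability. Theorem~\ref{sobolev} applies, and $F=f$ on $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sobolev}]
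Fix a square $Q=(-r,r)^2$ that contains $I$ and the support of $F$. Since $s'<2$, there is $\alpha>0$ with $(\frac12+\alpha)s'<1$. For $a\in I$ we have
\[
\abs{z-a}^{-1}\abs{y}^{-\alpha}\le\abs{x-a}^{-1/2}\abs{y}^{-1/2-\alpha},
\]
and the right side is bounded in $L^{s'}(Q)$ uniformly in $a$. So by H\"older's inequality there is $A>0$ such that
\begin{equation}\label{holder}
\int_Q\frac{\abs{F_{\bar z}}}{\abs{z-a}\,\abs{y}^\alpha}\,dx\,dy\le A\qquad\text{for all }a\in I.
\end{equation}

Given points $a_0<\dots<a_N$ of $I$, put
\[
w_j(z)=\frac{\abs{F_{\bar z}(z)}}{\pi}\left|\frac1{z-a_j}-\frac1{z-a_{j-1}}\right|.
\]
The variation of the Cauchy kernel along $\R$ controls the sum of these functions:
\begin{equation}\label{kernel}
\sum_{j=1}^N w_j(z)\le\frac{\abs{F_{\bar z}(z)}}{\pi}\int_\R\frac{dt}{\abs{z-t}^2}=\frac{\abs{F_{\bar z}(z)}}{\abs{y}}.
\end{equation}
By~\eqref{holder}, the measure $d\nu_j=w_j\,dx\,dy/(A\abs{y}^\alpha)$ on $Q$ has mass at most $2/\pi<1$. By~\eqref{cauchy},
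\[
\abs{F(a_j)-F(a_{j-1})}\le\int_Q w_j\,dx\,dy=\int_Q A\abs{y}^\alpha\,d\nu_j.
\]
Apply Jensen's inequality to each $\nu_j$, and then use~\eqref{kernel} and~\eqref{slice}:
\[
\begin{split}
\sum_{j=1}^N\phi(\abs{F(a_j)-F(a_{j-1})})
&\le\int_Q\frac{\phi(A\abs{y}^\alpha)}{A\abs{y}^\alpha}\sum_{j=1}^N w_j\,dx\,dy\\
&\le 2M\int_0^r\frac{\phi(Ay^\alpha)}{Ay^\alpha}\,\frac{dy}{y}
=\frac{2M}{\alpha}\int_0^{Ar^\alpha}\frac{\phi(t)}{t^2}\,dt.
\end{split}
\]
The last quantity is finite and does not depend on the points $a_j$.
\end{proof}

\section{Infinite variation: Proof of Theorem~\ref{example}}\label{secex}

As in~\cite{KO}, we add to the identity a series of dilates of one periodic function. Our function is smooth, and its derivatives can be computed explicitly. The series is a concrete instance of the known relation between Zygmund functions and vector fields with bounded $\bar\partial$-derivative~\cite{Re,GS}.

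\begin{proof}
Let $g(z)=e^{-y^2/2}(y\sin x+i\cos x)$. Differentiation gives
\[
\re g_z=0,\qquad g_{\bar z}=ye^{-y^2/2}\Bigl(\cos x-\frac{i}{2}\,y\sin x\Bigr).
\]
Thus $g$ is bounded, and for an absolute constant $C$
\[
\abs{g_{\bar z}}\le C\min(\abs{y},\abs{y}^{-1}),\qquad \norm{Dg}\le C\min(1,\abs{y}^{-1}).
\]
Set $\epsilon=k/(4C)$ and
\begin{equation}\label{series}
f(z)=z+\epsilon\sum_{m=0}^\infty2^{-m}g(2^mz).
\end{equation}
The series converges uniformly. It also converges in $W^{1,2}_{\loc}$, because the $L^2$ norm of $(Dg)(2^mz)$ on a fixed bounded set is $O(2^{-m/2})$. Since $\sum_m\min(2^m\abs{y},2^{-m}\abs{y}^{-1})\le4$, each partial sum $f_N$ of~\eqref{series} satisfies
\[
\re(f_N)_z=1,\qquad \abs{(f_N)_{\bar z}}\le k,
\]
and the same holds a.e.\ for $f$. Integrating the derivative of $f_N$ along the segment from $a$ to $b\ne a$, we find
\[
\re\frac{f_N(b)-f_N(a)}{b-a}\ge1-k.
\]
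Hence $\abs{f(b)-f(a)}\ge(1-k)\abs{b-a}$. It follows that $f$ is an embedding with closed image. The image is open by invariance of domain, so $f$ is a homeomorphism of $\C$.

For real $x$ we have
\[
f(x)=x+i\epsilon W(x),\qquad W(x)=\sum_{m=0}^\infty2^{-m}\cos(2^mx).
\]
A function of bounded variation is differentiable a.e., so it suffices to know that $W$ has a finite derivative at no point. This is a theorem of Hardy~\cite{Ha}; we include the short proof found in~\cite{Jo}. Take a Schwartz function $\eta$ such that $\hat\eta(\xi)=\int\eta(t)e^{-i\xi t}\,dt$ is supported in $(1/2,2)$ and $\hat\eta(1)=2$. Then $\int\eta(t)\,dt=\int t\eta(t)\,dt=0$, and termwise integration yields
\[
\int_\R2^m\bigl(W(x+2^{-m}t)-W(x)\bigr)\eta(t)\,dt=e^{-i2^mx},\qquad m\ge0.
\]
Suppose $W'(x)$ exists. As $W$ is bounded, its difference quotients at $x$ are bounded. By dominated convergence the left side tends to $W'(x)\int t\eta(t)\,dt=0$, whereas the right side has modulus~$1$.
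\end{proof}

\section{Mappings in higher dimensions}\label{sechigh}

In this section $\Omega$ is a domain in $\R^n$, $n\ge2$. A continuous mapping $f\in W^{1,n}_{\loc}(\Omega;\R^n)$ is \emph{quasiregular} if $\norm{Df}^n\le K\det Df$ a.e.\ for some constant $K$. Such a mapping belongs to $W^{1,s}_{\loc}$ for some $s>n$~\cite{Ge,ME}. In the plane, \eqref{red} says that the symmetric part of $Df$ has nonnegative, uniformly comparable eigenvalues. This condition makes sense for all $n$.

\begin{theorem}\label{high}
Let $f\colon\Omega\to\R^n$ be quasiregular, and let $S=Df+Df^T$. Suppose there is $c>0$ such that at almost every point
\begin{equation}\label{sym}
\inn{Sv,v}\ge c\norm{S}\qquad\text{for all unit vectors }v.
\end{equation}
Then $f$ has finite $\phi$-variation on lines for every gauge satisfying~\eqref{dini}.
\end{theorem}

\begin{proof}
The hypotheses are preserved when $f(x)$ is replaced by $O^Tf(x_0+Ox)$ with $O$ orthogonal. So we may assume that the segment $I$ lies on the first coordinate axis. Write $x=(x_1,y)$ with $y\in\R^{n-1}$. By~\eqref{sym} we have $c\norm{S}\le2\partial_1f_1$. Cutting off as in section~\ref{secvar}, we obtain a continuous $F=\chi f\in W^{1,s}(\R^n;\R^n)$, $s>n$, with compact support, such that $F=f$ on $I$ and $T=DF+DF^T$ satisfies
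\[
\int_\R\norm{T(x_1,y)}\,dx_1\le M\qquad\text{for a.e. }y.
\]
Let $Q=\{\abs{x_1}<r,\ \abs{y}<r\}$ contain $I$ and the support of $F$.

The Cauchy--Green formula is replaced by the identity
\[
\Delta F_j=\sum_{i=1}^n\partial_iT_{ij}-\frac12\,\partial_j\tr T,
\]
familiar from linear elasticity. Convolution with the Newtonian kernel gives
\[
F(a)=\int_Q\Gamma(x-a)T(x)\,dx,
\]
where $\Gamma(x)$ is a linear map from matrices to vectors that is smooth in $x\ne0$ and homogeneous of degree $1-n$. The formula holds at every point $a$, by mollification, since $\Gamma\in L^{s'}_{\loc}$.

Let $\beta=(n-1)/n$. Then $\beta s'<1$, so there is $\alpha>0$ with $((n-1)\beta+\alpha)s'<n-1$. For $a=(\tau,0)\in I$, the function
\[
\abs{x-a}^{1-n}\abs{y}^{-\alpha}\le\abs{x_1-\tau}^{-\beta}\abs{y}^{-(n-1)\beta-\alpha}
\]
is bounded in $L^{s'}(Q)$ uniformly in $a$. For consecutive points $a_0,\dots,a_N$ of $I$ put
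\[
w_j(x)=\norm{T(x)}\,\norm{\Gamma(x-a_j)-\Gamma(x-a_{j-1})}.
\]
Then $\abs{F(a_j)-F(a_{j-1})}\le\int_Qw_j$. H\"older's inequality gives $\int_Qw_j\abs{y}^{-\alpha}\le A$, with $A>0$ independent of the points. Moreover,
\[
\sum_{j=1}^Nw_j\le C\norm{T}\int_\R\frac{dt}{(t^2+\abs{y}^2)^{n/2}}=C'\norm{T}\,\abs{y}^{1-n}.
\]
Jensen's inequality for the measures $w_j\,dx/(A\abs{y}^\alpha)$ now yields
\[
\sum_{j=1}^N\phi(\abs{F(a_j)-F(a_{j-1})})\le C'M\int_{\abs{y}<r}\frac{\phi(A\abs{y}^\alpha)}{A\abs{y}^{\alpha}}\,\frac{dy}{\abs{y}^{n-1}},
\]
which is a constant multiple of $\int_0^{Ar^\alpha}\phi(t)t^{-2}\,dt$.
\end{proof}

Reduced quasiconformal mappings of $\R^4$ are defined in~\cite[Definition~5.4]{KO}. They are homeomorphisms of class $W^{1,4}_{\loc}$ whose differential splits a.e.\ as $Df=B+P$, where $P$ is multiplication by a certain purely imaginary quaternion and
\begin{equation}\label{delta}
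\inn{Bv,v}\ge\delta\abs{Bv}\abs{v},\qquad v\in\R^4,
\end{equation}
with a fixed $\delta\in(0,1]$. All we need to know about $P$ is that it is antisymmetric and $\abs{Pv}=\norm{P}\abs{v}$. The following corollary contains~\cite[Theorem~5.8]{KO}.

\begin{corollary}
A reduced quasiconformal mapping of $\R^4$ has finite $\phi$-variation on lines for every gauge satisfying~\eqref{dini}.
\end{corollary}

\begin{proof}
Let $v$ be a unit vector. We claim that $\abs{Bv}\ge\delta^2\norm{B}/24$. We may assume $\norm{B}=1$. Pick a unit vector $w$ with $\abs{Bw}=1$, choosing its sign so that $\inn{Bw,v}\le0$. For $p=v+\delta w/4$, inequality~\eqref{delta} gives
\[
2\abs{Bv}+\frac{\delta^2}{16}\ge\inn{Bp,p}\ge\frac{3\delta}{4}\abs{Bp}\ge\frac{3\delta^2}{16}-\abs{Bv},
\]
and the claim follows.

Thus $\inn{Df\,v,v}=\inn{Bv,v}\ge c\norm{B}$ with $c=\delta^3/24$. Since $S=B+B^T$, this implies~\eqref{sym}, and in particular $\det Df\ge0$. It also implies $\abs{Df\,v}\ge c\norm{B}$, whence
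\[
\norm{Df}\le\norm{B}+\abs{Pv}\le2\norm{B}+\abs{Df\,v}\le(1+2/c)\abs{Df\,v}
\]
for every unit vector $v$. So $f$ is quasiregular, and Theorem~\ref{high} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIM} K. Astala, T. Iwaniec, and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem{Bo} B. Bojarski, \emph{Generalized solutions of a system of differential equations of first order and of elliptic type with discontinuous coefficients}, Mat. Sb. \textbf{43} (1957), 451--503.

\bibitem{Dy} E. Dyn'kin, \emph{The pseudoanalytic extension}, J. Anal. Math. \textbf{60} (1993), 45--70.

\bibitem{GS} F. P. Gardiner and D. P. Sullivan, \emph{Symmetric structures on a closed curve}, Amer. J. Math. \textbf{114} (1992), 683--736.

\bibitem{Ge} F. W. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. \textbf{130} (1973), 265--277.

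\bibitem{Ha} G. H. Hardy, \emph{Weierstrass's non-differentiable function}, Trans. Amer. Math. Soc. \textbf{17} (1916), 301--325.

\bibitem{IKO} T. Iwaniec, L. V. Kovalev, and J. Onninen, \emph{On injectivity of quasiregular mappings}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1783--1791.

\bibitem{Jo} J. Johnsen, \emph{Simple proofs of nowhere-differentiability for Weierstrass's function and cases of slow growth}, J. Fourier Anal. Appl. \textbf{16} (2010), 17--33.

\bibitem{KO} L. V. Kovalev and J. Onninen, \emph{Variation of quasiconformal mappings on lines}, Studia Math. \textbf{195} (2009), 257--274; arXiv:0901.1400.

\bibitem{KO2} L. V. Kovalev and J. Onninen, \emph{Quasisymmetric graphs and Zygmund functions}, J. Anal. Math. \textbf{118} (2012), 343--361; arXiv:1107.2435.

\bibitem{ME} N. G. Meyers and A. Elcrat, \emph{Some results on regularity for solutions of non-linear elliptic systems and quasi-regular functions}, Duke Math. J. \textbf{42} (1975), 121--136.

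\bibitem{Re} H. M. Reimann, \emph{Ordinary differential equations and quasiconformal mappings}, Invent. Math. \textbf{33} (1976), 247--270.

\end{thebibliography}

\end{document}
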